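# A short proof that the critical Navier problem has no bounded-energy solutions on thin annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Ayed, El Mehdi and Hammami proved that for $n\ge 6$ the energy of positive solutions of $\Delta^2u=u^{(n+4)/(n-4)}$, with Navier conditions on an annular domain of thickness $\varepsilon$, tends to infinity as $\varepsilon\to0$. We give an elementary proof with no decomposition into bubbles. It also covers $n=5$, which they left open, and shows that the energy is at least $c\,\varepsilon^{-1/2}/\log(1/\varepsilon)$.

## 1. Introduction

Let $n\ge5$ and $p=\frac{n+4}{n-4}$. Let $S\subset\mathbb R^n$ be a smooth compact embedded hypersurface without boundary, with a smooth unit normal field $\mathbf n$. For small $\varepsilon>0$ put
$$A_\varepsilon=\{x+s\,\mathbf n(x):\ x\in S,\ 0<s<\varepsilon\},$$
and consider
$$\Delta^2u=u^p,\quad u>0\ \text{ in }A_\varepsilon,\qquad u=\Delta u=0\ \text{ on }\partial A_\varepsilon. \tag{$P_\varepsilon$}$$
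Solutions are classical, that is, $u\in C^4(\overline{A_\varepsilon})$. This is no restriction, since weak solutions in $H^2\cap H^1_0$ are classical [11].

### Previous results

Ben Ayed, El Mehdi and Hammami [2, Theorem 1.1] proved the following when $S$ is a radial graph over the unit sphere and $\mathbf n$ points outward.

> *Let $n\ge6$ and $\Lambda>0$. There is $\varepsilon_0>0$ such that for $\varepsilon<\varepsilon_0$ problem $(P_\varepsilon)$ has no solution with $\int_{A_\varepsilon}|\Delta u|^2\le\Lambda$.*

They conjectured that this also holds for $n=5$ [2, Remark 1.2]. Their proof decomposes a solution into bubbles, using the classification of entire solutions and Liouville theorems on half-spaces and strips. It then expands the gradient of the energy near a sum of bubbles, and studies the least eigenvalue of the matrix of their interactions. I know of no other proof.

For the second-order equation $-\Delta u=u^{(n+2)/(n-2)}$, the same strategy was used by these authors for $n\ge4$ [1], and by them and Ould Ahmedou for $n=3$ [3]. Ben Ayed, El Mehdi, Ould Ahmedou and Pacella [4] gave another proof in the second-order case and showed that the Morse index also diverges. Their argument uses a fine blow-up analysis, with regular and singular limit profiles, and a Liouville theorem on the strip.

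### What is new

**Theorem.** *Let $n\ge5$ and let $S$ be any hypersurface as above. There are $c_S,\varepsilon_S>0$, depending only on $S$, such that for $0<\varepsilon<\varepsilon_S$ every solution of $(P_\varepsilon)$ satisfies*
$$\int_{A_\varepsilon}|\Delta u|^2\ \ge\ \frac{c_S}{\sqrt\varepsilon\,\log(1/\varepsilon)} .$$

The right side tends to infinity as $\varepsilon\to0$. So the Theorem contains the result of [2], and adds the case $n=5$ and a rate. We do not claim that the rate is optimal.

The main contribution is the proof. It treats one solution at a time, using only integration by parts, the mean value inequality and the maximum principle for the Laplacian. It needs no compactness argument, classification or Liouville theorem, or asymptotic expansion.

Here is the idea. After rescaling to thickness $2$, the domain is star-shaped up to distance about $\varepsilon^{-1/2}$ from any point of its middle surface. If the energy is bounded, the set $Z=\{u>1\}$ is covered by boundedly many pieces of unit size. A single number $m$, a weighted integral of $u^p$ over $Z$, then controls the solution from both sides:

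- away from $Z$, $u$ and $-\Delta u$ are at most a constant times $m\,e^{-\operatorname{dist}(\cdot,Z)/10}$;
- on the boundary near the heaviest piece, their inward normal derivatives are at least a constant times $m$.

In a Pohozaev identity cut off far from $Z$, the boundary term is therefore at least a constant times $m^2$, while the error is an exponentially small multiple of $m^2$. The factor $m^2$ cancels. This is why we never need to know how the solution concentrates.

The individual tools are classical. The choice of a point in Lemma 1 is the usual device from small-energy regularity theory, as in Schoen [8]. Lemma 3 is a local form of the quantitative Hopf lemma of Morel and Oswald; see Brezis and Cabré [5, Lemma 3.2]. The identity in Lemma 4 is the version of Pohozaev's identity [7] for systems, due to Mitidieri [6] and van der Vorst [10]; see also Pucci and Serrin [9]. All three are proved below in the form we need.

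## 2. Set-up

Throughout, $\varepsilon$ is smaller than a constant depending only on $S$. The letters $c,C$ denote positive constants that depend only on $n$ and may change from line to line.

### Rescaling

Replace a solution $u$ by $(\varepsilon/2)^{(n-4)/2}u(\varepsilon x/2)$, defined on $\Omega=(2/\varepsilon)A_\varepsilon$. This preserves the equation and the energy $E=\int|\Delta u|^2$. With $v=-\Delta u$ we have
$$-\Delta u=v,\quad -\Delta v=u^p\ \text{ in }\Omega,\qquad u=v=0\ \text{ on }\partial\Omega. \tag{1}$$
The maximum principle gives $v>0$ in $\Omega$, and integration by parts gives
$$E=\int_\Omega v^2=\int_\Omega u^{p+1}.$$

### Geometry

Fix $\sigma\in C_c^\infty(\mathbb R^n)$ with $\sigma(x+s\mathbf n(x))=s$ for $x\in S$ and small $|s|$. Put $t(x)=\frac2\varepsilon\sigma(\frac{\varepsilon x}{2})-1$. Then
$$\|D^2t\|\le K\varepsilon\quad\text{on }\mathbb R^n,$$
where $K>0$ depends only on $S$.

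Let $M=\{x\in\Omega:t(x)=0\}$ be the middle surface. By the tubular neighbourhood theorem, $\Omega=\{x:\operatorname{dist}(x,M)<1\}$, and $\overline\Omega$ is the disjoint union of the segments of length $2$ that are normal to $M$ and centred on $M$. For $x\in\overline\Omega$, let $\pi(x)$ be the centre of the segment through $x$; it is the point of $M$ nearest to $x$. On $\overline\Omega$ we have $|\nabla t|=1$ and $|t(x)|=|x-\pi(x)|$. On $\partial\Omega$ we have $t=\pm1$, and the outer normal is $\nu=t\nabla t$.

Let $a\in M$ and $x\in\partial\Omega$. Since $t(a)=0$, Taylor's formula at $x$ gives $|t(x)-\nabla t(x)\cdot(x-a)|\le\frac12K\varepsilon|x-a|^2$. Multiplying by $t(x)=\pm1$ gives the local star-shapedness
$$(x-a)\cdot\nu(x)\ \ge\ 1-\tfrac12K\varepsilon|x-a|^2 . \tag{2}$$

We use the weight
$$g=1-t^2 .$$
It satisfies $0<g\le1$ in $\Omega$, and $g=0$, $\partial_\nu g=-2$ on $\partial\Omega$.

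For $a\in M$, define the *column* at $a$ and its pair of ends by
$$Q_a=\{x\in\overline\Omega:\ |\pi(x)-a|<\tfrac14\},\qquad \Gamma_a=Q_a\cap\partial\Omega .$$
Then
$$B(a,\tfrac18)\subset Q_a\subset B(a,2),\qquad \operatorname{area}(\Gamma_a)\ge c. \tag{3}$$
The inclusions follow from $|\pi(x)-a|\le2|x-a|$ and $|x-\pi(x)|\le1$. Normal coordinates over $M$ have Jacobian $1+O(K\varepsilon)$, so the area of $\Gamma_a$ is comparable to the volume of $Q_a$. This gives the area bound.

### A mean value inequality

Extend $u$ and $v$ by zero to continuous functions on $\mathbb R^n$. Their outer normal derivatives $u_\nu,v_\nu$ on $\partial\Omega$ are nonpositive, so Green's formula gives
$$-\Delta u\le v,\qquad-\Delta v\le u^p\qquad\text{in the sense of distributions on }\mathbb R^n. \tag{4}$$

If $W\ge0$ is continuous and $-\Delta W\le16W$ in $B(b,\frac12)$ in the sense of distributions, then
$$W(b)\le C\int_{B(b,1/2)}W. \tag{5}$$
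Indeed, $e^{4s}W(x)$ is subharmonic in $(x,s)\in B(b,\frac12)\times\mathbb R$, and (5) follows from its mean value inequality at $(b,0)$.

Finally, set
$$w=u+v,\qquad Z=\{u>1\},\qquad m=\int_Z g\,u^p .$$

## 3. Four lemmas

**Lemma 1 (covering).** *The set $Z$ is covered by columns $Q_{a_1},\dots,Q_{a_N}$ with $N\le CE$.*

*Proof.* Let $z\in Z$ and $\rho=\max\{u^{2/(n-4)},v^{2/n}\}$. Let $y$ maximize $(1-|x-z|)\rho(x)$ over $x\in\overline B(z,1)$, and put $r=1/\rho(y)$. The maximum is at least $\rho(z)>1$, so $r\le1-|y-z|$. For $x\in B(y,r/2)$ we therefore have $1-|x-z|\ge\frac12(1-|y-z|)$. Hence $B(y,r/2)\subset B(z,1)$, and $\rho\le2/r$ on $B(y,r/2)$.

The functions
$$U(x)=r^{(n-4)/2}u(y+rx),\qquad V(x)=r^{n/2}v(y+rx)$$
again satisfy (4). Moreover $\max\{U(0),V(0)\}=1$, and $U^{p-1}=U^{8/(n-4)}\le16$ on $B(0,\frac12)$. So (5) applies to $U+V$ and gives $\int_{B(0,1/2)}(U+V)\ge c$. By Hölder's inequality and a change of variables,
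$$c\le\int_{B(0,1/2)}(U^{p+1}+V^2)=\int_{B(y,r/2)}(u^{p+1}+v^2)\le\int_{B(\pi(z),2)}(u^{p+1}+v^2). \tag{6}$$

Now let $\{a_1,\dots,a_N\}$ be a maximal subset of $\pi(Z)$ with mutual distances at least $\frac14$. By maximality, the columns $Q_{a_i}$ cover $Z$. The balls $B(a_i,\frac18)$ are disjoint, so no point lies in more than $17^n$ of the balls $B(a_i,2)$. Summing (6) over these balls gives $cN\le 2\cdot17^nE$. ∎

**Lemma 2 (upper bound).** *We have $m>0$, and*
$$w(b)\le C\,m\,e^{-\operatorname{dist}(b,Z)/10}\qquad\text{whenever }\operatorname{dist}(b,Z)\ge1 .$$

*Proof.* For $b\in\mathbb R^n$ let $h(x)=\exp\big(-\frac1{10}\sqrt{1+|x-b|^2}\big)$. The function $\sqrt{1+|x-b|^2}$ is convex and $1$-Lipschitz, so $|\nabla h|\le h/10$ and $\Delta h\le h/100$. Thus in $\Omega$, for small $\varepsilon$,
$$-\Delta(gh)=(2+2t\Delta t)h+4t\,\nabla t\cdot\nabla h-g\,\Delta h\ \ge\ \big(2-2nK\varepsilon-\tfrac4{10}-\tfrac1{100}\big)h\ \ge\ \tfrac32h .$$
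Also $-\Delta w=v+u^p\le w+u^p\mathbf 1_Z$ in $\Omega$. Both $w$ and $gh$ vanish on $\partial\Omega$, so
$$\frac32\int_\Omega hw\le\int_\Omega w\,\big(-\Delta(gh)\big)=\int_\Omega gh\,(-\Delta w)\le\int_\Omega hw+\int_Z gh\,u^p .$$
Since $\int_\Omega hw>0$, it follows that $Z\neq\emptyset$, that $m>0$, and that
$$\int_\Omega hw\le2m\,e^{-\operatorname{dist}(b,Z)/10}.$$
If $\operatorname{dist}(b,Z)\ge1$, then $-\Delta w\le w$ in $B(b,\frac12)$ by (4). Since $h\ge c$ on this ball, (5) gives $w(b)\le C\int_\Omega hw$. ∎

**Lemma 3 (lower bound).** *For every $a\in M$,*
$$\int_{\Gamma_a}u_\nu v_\nu\ \ge\ c\,\Big(\int_{Q_a}g\,u^p\Big)^2 .$$

*Proof.* Write $Q=Q_a\cap\Omega$. If $\varphi\ge0$ is superharmonic in $\Omega$ and $\lambda>0$, then
$$\varphi\ge\lambda\ \text{ on }B(a,\tfrac12)\quad\Longrightarrow\quad\varphi\ge c\lambda g\ \text{ on }Q. \tag{7}$$
To see this, let $x\in Q$, $b=\pi(x)$ and $s=|x-b|$, so that $g(x)=1-s^2$. We have $\overline B(b,\frac14)\subset B(a,\frac12)$ and $B(b,1)\subset\Omega$. If $s\le\frac14$, then $\varphi(x)\ge\lambda$. Otherwise, the maximum principle in $B(b,1)\setminus\overline B(b,\frac14)$ gives
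$$\varphi(x)\ge\lambda\,\frac{s^{2-n}-1}{4^{n-2}-1}\ge c\lambda(1-s^2).$$

Let $G$ be the Dirichlet Green function of $-\Delta$ in $\Omega$. It dominates the Green function of the unit ball $B(a,1)\subset\Omega$, so $G(x,y)\ge c$ for $x,y\in B(a,\frac12)$. Applying (7) first in $x$ and then in $y$, we get
$$G(x,y)\ge c\,g(x)g(y)\qquad(x,y\in Q).$$
Put $\mu=\int_Q g\,u^p$. By (1) and (3), for $x\in Q$,
$$v(x)=\int_\Omega G(x,y)\,u(y)^p\,dy\ge c\mu\,g(x),$$
$$u(x)=\int_\Omega G(x,y)\,v(y)\,dy\ge c\mu\,g(x)\int_Qg^2\ge c\mu\,g(x).$$
Letting $x$ tend to $\Gamma_a$ along the normal segments gives $-u_\nu\ge c\mu$ and $-v_\nu\ge c\mu$ on $\Gamma_a$. The area bound in (3) completes the proof. ∎

**Lemma 4 (local Pohozaev inequality).** *Let $a\in M$ and $R\ge3$, with $K\varepsilon R^2\le1$. If the shell $T=\{x:\ R-2<|x-a|<R+2\}$ does not meet $Z$, then*
$$\int_{\Gamma_a}u_\nu v_\nu\ \le\ CR^n\sup_Tw^2 .$$

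*Proof.* Translate so that $a=0$. Let $F=\frac12v^2+\frac{n-4}{2n}u^{p+1}$. Since $p+1=\frac{2n}{n-4}$, we have $\nabla F=v\nabla v+u^p\nabla u$. By (1), in $\Omega$,
$$\begin{aligned}
\operatorname{div}\big[(x\cdot\nabla u)\nabla v+(x\cdot\nabla v)\nabla u-(\nabla u\cdot\nabla v)\,x\big]&=-x\cdot\nabla F-(n-2)\nabla u\cdot\nabla v,\\
\operatorname{div}\big[\tfrac{n-4}2\,u\nabla v+\tfrac n2\,v\nabla u\big]&=(n-2)\nabla u\cdot\nabla v-nF,\\
\operatorname{div}\big[F\,x\big]&=x\cdot\nabla F+nF .
\end{aligned}$$
So the sum $P$ of the three bracketed fields is divergence free. On $\partial\Omega$ we have $u=v=0$, $\nabla u=u_\nu\nu$ and $\nabla v=v_\nu\nu$. Hence $P\cdot\nu=(x\cdot\nu)\,u_\nu v_\nu$ there.

Choose $\phi\in C_c^\infty(B(0,R))$ with $0\le\phi\le1$, $\phi=1$ on $B(0,R-1)$ and $|\nabla\phi|\le C$. By (2), $x\cdot\nu\ge\frac12$ on $\partial\Omega\cap B(0,R)$. Also $u_\nu v_\nu\ge0$ on $\partial\Omega$, and $\phi=1$ on $\Gamma_a$. With $T_0=\{R-1\le|x|\le R\}$, the divergence theorem gives
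$$\frac12\int_{\Gamma_a}u_\nu v_\nu\le\int_{\partial\Omega}\phi\,P\cdot\nu=\int_\Omega P\cdot\nabla\phi\le CR\int_{\Omega\cap T_0}\big(|\nabla u|^2+|\nabla v|^2+w^2\big). \tag{8}$$
In the last step we used $u\le1$ on $T$.

To estimate the gradients, choose $\zeta\in C_c^\infty(T)$ with $0\le\zeta\le1$, $\zeta=1$ on $T_0$ and $|\nabla\zeta|\le C$. Test the two equations in (1) with $\zeta^2u$ and $\zeta^2v$ respectively. Using $u\le1$ on $T$ again, we get
$$\int_\Omega\big(|\nabla(\zeta u)|^2+|\nabla(\zeta v)|^2\big)=\int_\Omega\big(\zeta^2(uv+u^pv)+|\nabla\zeta|^2(u^2+v^2)\big)\le C\int_Tw^2 .$$
Insert this in (8) and use $|T|\le CR^{n-1}$. ∎

## 4. Proof of the Theorem

Take $a_1,\dots,a_N$ from Lemma 1. By Lemma 2, $m>0$, so $N\ge1$. The columns cover $Z$, so one of the points $a_i$, call it $a$, satisfies
$$\int_{Q_a}g\,u^p\ge\frac mN .$$

Suppose that $L\ge5$ is a number with
$$K\varepsilon\,(2NL)^2\le1. \tag{9}$$
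At most $N-1$ of the numbers $|a_i-a|$ are nonzero. Hence one of the $N$ disjoint open intervals $\big(2(k-1)L,\,2kL\big)$, $1\le k\le N$, contains none of these numbers. Its midpoint $R$ satisfies $L\le R\le2NL$ and
$$\big|\,|a_i-a|-R\,\big|\ge L\qquad\text{for all }i .$$
Since $Z\subset\bigcup_iB(a_i,2)$, the shell $T$ of Lemma 4 is at distance at least $L-4\ge1$ from $Z$. Lemmas 3, 4 and 2, in this order, give
$$c\,\frac{m^2}{N^2}\ \le\ \int_{\Gamma_a}u_\nu v_\nu\ \le\ CR^n\sup_Tw^2\ \le\ C\,(NL)^n\,m^2e^{-L/5}.$$
Cancel $m^2$ and use $L^n\le Ce^{L/10}$. We obtain
$$e^{L/10}\le C_0N^{n+2}, \tag{10}$$
where $C_0$ depends only on $n$.

Now take $L=C_1\log(2N)$, with $C_1=C_1(n)$ so large that $L\ge5$ and (10) fails, whatever the value of $N\ge1$. Then (9) must fail too, so
$$N\log(2N)\ \ge\ \frac1{2C_1\sqrt{K\varepsilon}} .$$
Either $2N\ge1/\varepsilon$, or $\log(2N)\le\log(1/\varepsilon)$. In both cases $N$ is at least a positive constant, depending only on $S$, times $\varepsilon^{-1/2}/\log(1/\varepsilon)$. Since $E\ge cN$ by Lemma 1, the Theorem follows. ∎

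**Remark (the second-order problem).** The same proof gives the same lower bound for $\int_{A_\varepsilon}|\nabla u|^2$ when $n\ge3$ and $u>0$ solves $-\Delta u=u^p$, with $p=\frac{n+2}{n-2}$ and $u=0$ on $\partial A_\varepsilon$. This recovers the nonexistence theorems of [1] and [3].

Delete $v$, so that $w=u$, and rescale with the exponent $\frac{n-2}2$. In Lemma 1 take $\rho=u^{2/(n-2)}$. In Lemmas 3 and 4 replace $u_\nu v_\nu$ by $u_\nu^2$. Lemma 3 then needs Green's representation only once. In Lemma 4 use Pohozaev's divergence-free field
$$P=\big(2\,x\cdot\nabla u+(n-2)u\big)\nabla u-\big(|\nabla u|^2-\tfrac{n-2}{n}u^{p+1}\big)x,$$
for which $P\cdot\nu=(x\cdot\nu)u_\nu^2$ on $\partial\Omega$.
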